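\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp decay threshold for interaction solutions of Kadomtsev-Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residual symmetry of the KP equation adds a soliton to a background wave, provided that a singular manifold for this background exists on the whole plane. This paper determines exactly which decay rates of the background guarantee this. Let $\omega$ be positive and nonincreasing, and let the initial value differ from zero, or from a cnoidal or finite-gap wave, by at most $\omega(|y|)$. If $\int^\infty\sqrt{\omega(r)}\,dr/r$ converges, then line solitons with arbitrary parameters and all totally nonnegative soliton webs can be added, and the interaction solutions stay smooth and bounded as long as the background does. If the integral diverges, we construct a global smooth solution, initially bounded by $\omega(\sqrt{x^2+y^2})$, which at no time has a regular singular manifold or a nonsingular elementary Darboux transformation. In particular, decay like $(\log r)^{-2-\varepsilon}$ is sufficient and decay like $(\log r)^{-2}$ is not.
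\end{abstract}

\maketitle

\section{Introduction}

Solitons usually travel on top of other waves, and integrable equations offer several ways to describe this exactly. Darboux transformations add solitons to a seed solution by means of its eigenfunctions \cite{matveev}. Nonlocal symmetries do the same once they are turned into point symmetries of a larger system. Both methods are local. They give a solution without singularities only if certain auxiliary functions exist everywhere and have no zeros, and for a general seed this is an analytic question.

The truncated Painlev\'e expansion \cite{wtc} provides one such nonlocal symmetry, called the residual symmetry \cite{lou}. Liu, Yu and Ren \cite{lyr} localized it for the Kadomtsev-Petviashvili (KP) equation
\begin{equation}\label{kp}
(u_t-6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
and found its finite transformation. By symmetry reduction they expressed the interaction of one soliton with a background wave through solutions of reduced equations; see also \cite{ccl}. Their backgrounds are invariant under a point symmetry, and regularity is not examined.

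More is known for particular backgrounds. On the zero background, the regular Wronskian solitons are those given by the totally nonnegative Grassmannian \cite{kw}. Solitons on exact elliptic and finite-gap waves are constructed in \cite{lizhang,nakayashiki,kakei,kodama,shifeng}. Boiti, Pempinelli, Pogrebkov and Prinari superimposed solitons on smooth, rapidly decaying potentials \cite{bppp}. Pompili constructed soliton addition maps in $L^2$-based spaces from eternal solutions of a forced Burgers equation \cite{pompili}. To our knowledge, these last works are the closest to the present one.

Here we find where the method stops working. For a positive nonincreasing function $\omega$ on $[0,\infty)$, consider the condition
\begin{equation}\label{dini}
\int_1^\infty\sqrt{\omega(r)}\,\frac{dr}{r}<\infty .
\end{equation}
We prove that \emph{every smooth bounded background with $|u(x,y,0)|\le\omega(|y|)$ has a globally regular residual symmetry if and only if \eqref{dini} holds.} Under \eqref{dini}, arbitrary totally nonnegative soliton webs can be added, and the same is true for perturbations of cnoidal and finite-gap waves. No smallness, symmetry or decay in $x$ is needed, and the perturbation need not belong to any $L^p$ with $p<\infty$.

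Two ideas come from Khanin, Khmelev and Sobolevskii \cite{kks}. They compared the mean velocities of action minimizers on geometrically growing time scales. They also built a bounded potential which accelerates minimizers so much that the forced inviscid Burgers equation has no global solution. Their potential does not decay. We need a viscous version, with the exact decay rate, in which the potential is a solution of \eqref{kp}. Successive weak bumps on geometrically growing scales were also used by Chen \cite{chen}, to obtain $L^2$ solutions of \eqref{kp} that do not scatter.

Section II reduces the problem to positive solutions of a heat equation and proves three lemmas about them. Section III treats the convergent case (Theorems 1 and 2) and the divergent case (Theorem 3). Section IV discusses the results.

\section{positive eigenfunctions related to residual symmetry}

We use the KP equation in the form
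\begin{equation}\label{sys}
u_t-6uu_x+u_{xxx}+3w_y=0,\qquad w_x=u_y .
\end{equation}
A real solution on a time interval containing $0$ is called a \emph{background} if $t\mapsto(u,w)$ is continuous with values in $C_b^k(\mathbb R^2)$ for every $k$. We write $X=(x,y)$. The constants $c,C>0$ may change from line to line and are uniform on compact time intervals, and $f\asymp g$ means $cg\le f\le Cg$.

System \eqref{sys} is the condition $[\mathcal H,\partial_t-B]=0$ for the Lax pair
\begin{subequations}\label{lax}
\begin{gather}
\mathcal H\psi\equiv\psi_y-\psi_{xx}+u\psi=0,\label{heat}\\
\psi_t=B\psi\equiv-4\psi_{xxx}+6u\psi_x+3(u_x+w)\psi .
\end{gather}
\end{subequations}
The pair $(u(x,-y,t),-w(x,-y,t))$ is also a background. Reflecting its eigenfunctions in $y$ gives the solutions of the adjoint pair
\begin{equation}\label{adj}
\psi^*_y=-\psi^*_{xx}+u\psi^*,\qquad
\psi^*_t=-4\psi^*_{xxx}+6u\psi^*_x+3(u_x-w)\psi^* .
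\end{equation}
If $f_1,\dots,f_N$ solve \eqref{lax} and $\tau=\mathrm{Wr}(f_1,\dots,f_N)$ is their Wronskian in $x$, then
\begin{equation}\label{dt}
\hat u=u-2(\log\tau)_{xx},\qquad \hat w=w-2(\log\tau)_{xy}
\end{equation}
solve \eqref{sys} wherever $\tau\ne0$ \cite{matveev}. The elementary Darboux transformation is the case $N=1$, with $f_1$ real.

The residual symmetry $-2\phi_{xx}$ is defined by a singular manifold function $\phi$. With $R_1=\phi_{xx}/\phi_x$ and $R_2=\phi_y/\phi_x$, the equations for $\phi$ in \cite{lyr} read
\begin{gather}
6u=\frac{\phi_t}{\phi_x}+4R_{1x}+R_1^2+3R_2^2,\label{uphi}\\
\mathcal S\equiv\Big[\frac{\phi_t}{\phi_x}+R_{1x}-\frac12R_1^2+\frac32R_2^2\Big]_x+3R_{2y}=0 .\label{schw}
\end{gather}
Theorem 1 of \cite{lyr}, with group parameter $-2\epsilon$, says that
\begin{equation}\label{res}
\hat u=u-2\big[\log(1+\epsilon\phi)\big]_{xx}
\end{equation}
is again a solution of \eqref{kp}. We call a real $\phi$ \emph{regular} at a given time if it is smooth and $\phi_x\neq0$ on the whole plane.

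Put $v=(R_1+R_2)/2$. From \eqref{uphi} and the identity $R_{1y}=(R_{2x}+R_1R_2)_x$ we get
\begin{equation}\label{burgers}
v_y-(v_x+v^2-u)_x=\tfrac16\mathcal S .
\end{equation}
Hence a regular $\phi$ yields the positive solution $\psi=\exp\int[v\,dx+(v_x+v^2-u)\,dy]$ of \eqref{heat} on $\mathbb R^2$.

Conversely, let $\psi,\psi^*>0$ solve \eqref{lax} and \eqref{adj}. Suppose that their logarithms have bounded derivatives and that $\psi\psi^*$ decays exponentially as $x\to-\infty$. Then
\begin{equation}\label{phi}
\phi=\int_{-\infty}^x\psi\psi^*dx
\end{equation}
satisfies
\[
\phi_y=\psi_x\psi^*-\psi\psi^*_x,\qquad
\phi_t=6u\psi\psi^*-4(\psi_{xx}\psi^*-\psi_x\psi^*_x+\psi\psi^*_{xx}).
\]
The first relation gives $R_{1,2}=\psi_x/\psi\pm\psi_x^*/\psi^*$, and the second then becomes \eqref{uphi}. Since $v=\psi_x/\psi$, Eq. \eqref{schw} follows from \eqref{burgers}. We are therefore led to study positive solutions of \eqref{heat}.

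We use the following facts on linear parabolic equations with bounded smooth coefficients \cite{aronson}. The fundamental solution has two-sided Gaussian bounds on bounded intervals of the evolution variable. Nonnegative solutions obey Harnack's inequality, and they are recovered from their earlier values by integration against the fundamental solution. For \eqref{heat} the latter is given by the Feynman-Kac formula
\begin{equation}\label{fk}
G(X;x+z,y-s)=g_s(z)\,\mathbb E\exp\Big(-\int_0^su(x+Z(\sigma),y-\sigma)\,d\sigma\Big),
\end{equation}
where $g_s(z)=(4\pi s)^{-1/2}e^{-z^2/4s}$ and $Z$ is a Brownian bridge from $0$ to $z$ with variance $2$ per unit of $\sigma$. For $s=1$ the expectation in \eqref{fk} is $\asymp1$, and all its derivatives in $x,y,z$ are bounded.

Given a positive solution $\psi$ and a base point $X$, we weight Brownian paths $Z$ starting at $0$ by
\begin{equation}\label{path}
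\exp\Big(-\int_0^Su(x+Z(\sigma),y-\sigma)\,d\sigma\Big)\frac{\psi(x+Z(S),y-S)}{\psi(X)} .
\end{equation}
This defines a probability measure $\mathbb P$, consistently in $S$. The main quantity below is the mean velocity $\xi(s)=Z(s)/s$, and $\|\cdot\|_{\mathbb P}$ denotes the norm of $L^2(\mathbb P)$.

A potential $u_*(x,y)$, bounded with all derivatives, is called a \emph{reference wave} if \eqref{heat} and the first equation of \eqref{adj}, with $u=u_*$, have solutions
\begin{equation}\label{ref}
\chi_k\asymp e^{kx+\lambda(k)y},\qquad \chi_k^*\asymp e^{-kx-\lambda(k)y},\qquad \lambda''(k)\asymp1,
\end{equation}
uniformly in $k\in\mathbb R$. The zero potential is a reference wave with $\lambda=k^2$.

Every real regular finite-gap wave is also a reference wave, and in particular so is every cnoidal wave. Indeed, by \cite{dn} its spectral curve of genus $g$ has real ovals $O_0,\dots,O_g$, with the marked point $P_\infty$ on $O_0$. For $P\in O_0$ the Baker-Akhiezer function and its dual are constant multiples of
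\[
e^{\pm(k(P)x+\lambda(P)y)}\,
\frac{\Theta(\pm\mathbf A(P)+\mathbf Ux+\mathbf Vy+\mathbf D)}{\Theta(\mathbf Ux+\mathbf Vy+\mathbf D)} .
\]
Here the arguments are real, $\Theta$ is positive and periodic on $\mathbb R^g$, and the real differentials $dk$, $d\lambda$ have zero periods on $O_1,\dots,O_g$. Thus $dk$ and $d\lambda-a\,dk$, $a\in\mathbb R$, vanish at least twice on each of these $g$ ovals. They have $2g$ and $2g+1$ zeros in all. So $k$ is a global coordinate on $O_0\setminus P_\infty$, and $\lambda''\ne0$. Finally $\lambda''\to2$ as $|k|\to\infty$, because $\lambda-k^2$ is holomorphic at $P_\infty$. This gives \eqref{ref}.

Let $G_*$ be the fundamental solution for a reference wave. Under the measure \eqref{path} built from $\chi_k$, the density of $Z(s)$ is
\begin{equation}\label{pk}
p_k(s,z)=G_*(X;x+z,y-s)\,\chi_k(x+z,y-s)/\chi_k(X).
\end{equation}

\noindent\textbf{\emph{Lemma 1.}} Uniformly in $X$, $k$ and $s\ge1$,
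\begin{equation}\label{pbounds}
p_k(s,z)\le C,\qquad p_k(s,s\lambda'(k))\ge e^{-C\sqrt s},\qquad
\int e^{c(z-s\lambda'(k))^2/s}p_k(s,z)\,dz\le C .
\end{equation}
Let $u$ be any smooth bounded potential, and put $D(s)=\int_{y-s}^y\sup_x|u-u_*|\,dy'$. For every positive solution of \eqref{heat} defined down to the line $y-2s$,
\begin{equation}\label{incr}
\|\xi(s)-\xi(2s)\|_{\mathbb P}\le C\Big(\frac{\sqrt s+D(2s)}{s}\Big)^{1/2}.
\end{equation}
The constants depend only on $u_*$.

\emph{Proof.} By \eqref{ref}, $e^{az}p_k\asymp e^{(\lambda(k+a)-\lambda(k))s}p_{k+a}$. Integrating in $z$ gives
\[
\int e^{a(z-s\lambda'(k))}p_k(s,z)\,dz\le Ce^{Ca^2s}\qquad(a\in\mathbb R,\ s>0),
\]
which implies the third bound in \eqref{pbounds} for all $s>0$.

By \eqref{fk}, $p_k$ equals $g_s(z-2ks)e^{(k^2-\lambda(k))s}$ up to a factor $e^{O(1+s)}$. Since $p_k$ has mass one for all $s$, the function $\lambda-k^2$ is bounded. Its second derivative is bounded too, and hence so is $\lambda'-2k$. Therefore
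\begin{equation}\label{crude}
e^{-Cs}g_s(z-2ks)\le p_k(s,z)\le e^{Cs}g_s(z-2ks)\qquad(s\ge1).
\end{equation}
The upper bound, applied to the last unit step of the path, gives $p_k\le C$. With probability at least $1/2$, $Z(s-\sqrt s)$ lies within $C\sqrt s$ of $(s-\sqrt s)\lambda'(k)$. The lower bound in \eqref{crude}, applied to the remaining step of length $\sqrt s$, gives the second inequality of \eqref{pbounds}.

Now condition on $Z(2s)$ and choose $k$ with $\lambda'(k)=\xi(2s)$. The conditional density of $Z(s)$ is a product of two kernels $G$ divided by a third. Replacing $G$ by $G_*$ changes it by a factor of at most $e^{2D(2s)}$. Replacing $G_*$ by the densities \eqref{pk} does not change it. By \eqref{pbounds} it is therefore at most $e^{C\sqrt s+2D(2s)}p_k(s,z)$. Jensen's inequality and the third bound give
\[
cs\,\mathbb E\big[(\xi(s)-\xi(2s))^2\,\big|\,Z(2s)\big]\le C\sqrt s+2D(2s),
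\]
and \eqref{incr} follows. $\square$

The next two lemmas are auxiliary. The first carries an eigenfunction from $t=0$ to other times.

\noindent\textbf{\emph{Lemma 2.}} Let $(u,w)$ be a background, and let $\psi_0>0$ solve \eqref{heat} at $t=0$, with $\log\psi_0$ Lipschitz on $\mathbb R^2$. Then $\psi_0$ extends to a solution $\psi$ of \eqref{lax} with $\psi\asymp\psi_0$, and all derivatives of $\log\psi$ in $x,y$ are bounded.

\emph{Proof.} Let $\mathcal X^m$ be the Banach space of $C^m$ functions whose derivatives of order at most $m$ are $O(\psi_0)$. By interior parabolic estimates, $\psi_0\in\mathcal X^m$ for all $m$. Let $S(y,y')$ be the solution operator of \eqref{heat} at time $t$, and put
\[
(\Pi f)(\cdot,y)=S(y,y-1)f(\cdot,y-1).
\]
By \eqref{fk} with $s=1$ and integration by parts in $z$, the operators $\Pi$, $B\Pi$ and $\Pi B$ are bounded on each $\mathcal X^m$ and continuous in $t$, and $\Pi$ is $C^1$ in $t$. On $\bigcap_m\mathcal X^m$ we have
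\begin{equation}\label{comm}
\mathcal H\Pi=\Pi\mathcal H,\qquad \Pi_t=B\Pi-\Pi B .
\end{equation}
The first identity follows by differentiating $S(y,y-1)$ in both arguments. For the second, note that $(\partial_t-B)S(y,y')f$ solves \eqref{heat} with the value $-Bf$ at $y=y'$. It is exponentially bounded, so it equals $-S(y,y')Bf$.

Solve the linear ordinary differential equation $\psi_t=B\Pi\psi$, $\psi(0)=\psi_0$, in the spaces $\mathcal X^m$. By \eqref{comm}, $r=\psi-\Pi\psi$ satisfies $r_t=\Pi Br$ and $r(0)=0$. Hence $\psi=\Pi\psi$ and $\psi_t=B\psi$. Next, $h=\mathcal H\psi$ satisfies $h=\Pi h$ and $h_t=Bh=B\Pi h$, with $h(0)=0$. So $h=0$, and $\psi$ solves \eqref{lax}.

It remains to prove $\psi\ge c\psi_0$. The operator $B\Pi$ is also bounded in the norm $\sup|f|e^{-|X-X_0|}/\psi_0$, uniformly in $X_0$. Running the equation backwards shows that this norm of $\psi(t)$ is at least $c$. Since $|\psi|\le C\psi_0$, there is an $R$ such that every disc of radius $R$ contains a point where $|\psi(t)|\ge c\psi_0$. Suppose that $\psi(t)\ge0$. Using the disc centered at $(x,y-R-1)$ and Harnack's inequality, we get $\psi(X,t)\ge c\psi_0(X)$ for all $X$. By continuity in $\mathcal X^0$, the set of times with $\psi(t)\geq0$ is thus open. It is also closed, so it is the whole interval. $\square$

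\noindent\textbf{\emph{Lemma 3.}} Fix $t$. Let $\psi_1,\dots,\psi_N$ be positive solutions of \eqref{heat} whose logarithms have bounded derivatives of all orders. Suppose that, for some $R$ and all $i<j$, $\log(\psi_j/\psi_i)$ increases by at least $1$ across every $x$-interval of length $R$. Then $\mathrm{Wr}(\psi_1,\dots,\psi_N)\asymp\psi_1\cdots\psi_N$.

\emph{Proof.} Put $v_i=\psi_{ix}/\psi_i$ and fix $j>1$. The bounded function $h=v_j-v_1$ satisfies
\[
h_y=(h_x+bh)_x,\qquad b=v_1+v_j,\qquad \int_x^{x+R}h\,dx'\ge1 .
\]
Let $T$ be the solution operator of this linear equation from $y$ to $y+1$, and let $h^\pm$ be the positive and negative parts of $h$. The Gaussian bounds give $Th^+\ge c$ and $Th^-\le C$, where we may take $C>c$. Thus
\[
h^-(\cdot,y+1)\le(Th^--c)^+\le(1-c/C)\,Th^- .
\]
The integral $M(y)=\int h^-\,\mathrm{sech}(\varepsilon x)\,dx$ is bounded in $y$. Testing the equation against $\mathrm{sech}(\varepsilon x)$ gives
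\[
M(y+1)\le(1-c/C)\,e^{\varepsilon^2+\varepsilon\sup|b|}M(y).
\]
For small $\varepsilon$ the factor is less than one, and iteration from $y=-\infty$ gives $M=0$. Hence $h\ge0$, and then $h=Th^+\ge c$.

The functions $\psi_j'=(v_j-v_1)\psi_j\asymp\psi_j$, $j\ge2$, solve \eqref{heat} with the potential $u-2v_{1x}$. They satisfy the hypotheses with a larger $R$. Since $\mathrm{Wr}(\psi_1,\dots,\psi_N)=\psi_1\mathrm{Wr}(\psi_2',\dots,\psi_N')$, the lemma follows by induction. $\square$

\section{decay threshold for interaction solutions of KP equation}

We now distinguish two cases, according to whether \eqref{dini} holds.

\noindent\textbf{Case 1.} The integral in \eqref{dini} converges.

Let $(u,w)$ be a background and $u_*$ a reference wave, and put
\[
\Omega(s)=\sup_y\int_{y-s}^y\sup_x|u(x,y',0)-u_*(x,y')|\,dy' .
\]
We need only the assumption
\begin{equation}\label{sum}
\sum_{j\ge0}\big(2^{-j}\Omega(2^j)\big)^{1/2}<\infty .
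\end{equation}
It holds if $|u(x,y,0)-u_*|\le\omega(|y|)$ with $\omega$ as in \eqref{dini}. Indeed, $\Omega(2^j)\le2\omega(0)+2\sum_{0\le i<j}2^i\omega(2^i)$, so the series is at most $C\big(\sqrt{\omega(0)}+\sum_i\sqrt{\omega(2^i)}\big)$. It also holds if $u(\cdot,0)-u_*\in H^1(\mathbb R^2)$, because
\begin{equation}\label{h1}
\int_{y-s}^y\sup_x|\rho|\,dy'\le\sqrt s\,\|\rho\|_{H^1}.
\end{equation}
For $s=1,2,4,\dots$ put
\[
d(s)=\sum_{2^j\ge s}\Big(\frac{2^{j/2}+\Omega(2^{j+1})}{2^j}\Big)^{1/2}.
\]
By \eqref{sum}, $d(s)$ is finite and tends to zero, and $\Omega(s)=o(s)$.

Fix $\kappa\in\mathbb R$ and $t=0$. Let $\psi^n$ solve \eqref{heat} in $y>-n$ with $\psi^n=\chi_\kappa$ on $y=-n$. By the Feynman-Kac formula, $|\log(\psi^n/\chi_\kappa)|\le\Omega(y+n)$. Take a base point with $y+n\ge1$, and let $s$ be the largest power of $2$ not exceeding $y+n$. The density of $Z(s)$ is at most $e^{3\Omega(2s)}p_\kappa(s,z)$. By \eqref{pbounds} and Jensen's inequality, $\|\xi(s)-\lambda'(\kappa)\|_{\mathbb P}^2\le C(1+\Omega(2s))/s$. Descending through the scales with \eqref{incr}, we obtain
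\begin{equation}\label{vel}
\|\xi(s)-\lambda'(\kappa)\|_{\mathbb P}\le C\,d(s)\qquad(s=2^j\le y+n),
\end{equation}
uniformly in $n$ and in the base point.

We first use \eqref{vel} with $s=1$. By \eqref{fk}, the first two $x$-derivatives of $G(X;x',y-1)$ are at most $C(1+|x-x'|^2)G$ in absolute value. Hence
\[
|\psi^n_x|+|\psi^n_{xx}|\le C\big(1+\|\xi(1)\|_{\mathbb P}^2\big)\psi^n\le C\psi^n .
\]
Together with \eqref{heat}, this shows that $\log\psi^n$ is Lipschitz on $y\ge1-n$, uniformly in $n$. A subsequence of $\psi^n/\psi^n(0,0)$ therefore converges to a positive solution $\psi_\kappa$ on $\mathbb R^2$ with Lipschitz logarithm.

We next use \eqref{vel} with large $s$ to identify the growth of $\psi_\kappa$. Let $X'=X+(a,b)$, $R=|a|+|b|\ge1$ and $s=2^j\ge2R$, and let $n$ be large. Put $Y=(x+Z(s),y-s)$, and define the random number $k$ by $(s+b)\lambda'(k)=Z(s)-a$. By \eqref{pk} and the first two bounds in \eqref{pbounds},
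\[
\log\frac{G(X';Y)}{G(X;Y)}\ge ka+\lambda(k)b-C\sqrt s-2\Omega(2s).
\]
By \eqref{vel} and $\lambda''\asymp1$, we have $\|k-\kappa\|_{\mathbb P}\le C(d(s)+R/s)$. Since $\psi^n(X')/\psi^n(X)=\mathbb E[G(X';Y)/G(X;Y)]$, Jensen's inequality gives
\[
\log\frac{\psi^n(X')}{\psi^n(X)}\ge\kappa a+\lambda(\kappa)b-C\Big(R\,d(s)+\frac{R^2}{s}+\sqrt s+\Omega(2s)\Big).
\]
Exchanging $X$ and $X'$ gives the opposite bound. Choose $s\in[LR,2LR)$ with $L$ large and fixed. The error is then at most $CR/L+o(R)$ as $R\to\infty$. So for every $\varepsilon>0$ and all $X,a,b$,
\begin{equation}\label{slope}
\Big|\log\frac{\psi_\kappa(x+a,y+b)}{\psi_\kappa(x,y)}-\kappa a-\lambda(\kappa)b\Big|\le\varepsilon(|a|+|b|)+C_\varepsilon .
\end{equation}

Lemma 2 extends $\psi_\kappa$ to a positive solution of \eqref{lax}, and \eqref{slope} remains true at all times. The same construction for the reflected background gives positive solutions $\psi^*_\kappa$ of \eqref{adj}. They satisfy \eqref{slope} with $(-\kappa,-\lambda(\kappa))$ in place of $(\kappa,\lambda(\kappa))$. These eigenfunctions lead to the following two theorems.

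\noindent\textbf{\emph{Theorem 1.}} Let $(u,w)$ be a background satisfying \eqref{sum}. Let $\kappa_1<\dots<\kappa_M$, and let $A$ be a real $N\times M$ matrix of rank $N$ whose maximal minors $\Delta_I(A)$ are nonnegative. Then the Wronskian $\tau$ of the functions $f_i=\sum_jA_{ij}\psi_{\kappa_j}$ is positive, and \eqref{dt} is a background on the same time interval. At each time,
\begin{equation}\label{trop}
\log\tau=\max_{\Delta_I(A)>0}\ \sum_{i\in I}\big(\kappa_ix+\lambda(\kappa_i)y\big)+o(|X|)\qquad(|X|\to\infty).
\end{equation}

\emph{Proof.} By \eqref{slope}, Lemma 3 applies to each ordered subset of the $\psi_{\kappa_j}$. The Cauchy-Binet formula gives
\[
\tau=\sum_I\Delta_I(A)\,\mathrm{Wr}(\psi_{\kappa_i}:i\in I)\asymp\sum_I\Delta_I(A)\prod_{i\in I}\psi_{\kappa_i}.
\]
Every derivative of $\tau$ in $x,y$ is bounded by a multiple of the last sum. So all derivatives of $\log\tau$ are bounded. They are continuous in $t$ in the supremum norm, because each $\psi_{\kappa_j}$ is continuous in its spaces $\mathcal X^m$. Eq. \eqref{trop} follows from \eqref{slope}. $\square$

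For $u_*=0$, the maximum in \eqref{trop} is the one which determines the unbounded solitons of the corresponding web on the zero background \cite{kw}.

\noindent\textbf{\emph{Theorem 2.}} Let $(u,w)$ be a background satisfying \eqref{sum}, and let $p>q$. Then \eqref{uphi} and \eqref{schw} have a positive solution $\phi$ which is regular at all times. For $\epsilon>0$ and $\theta=\frac12\log(\epsilon\phi)$, the transformation \eqref{res} gives the smooth solution
\begin{equation}\label{one}
\hat u=u-2\theta_{xx}(1+\tanh\theta)-2\theta_x^2\,\mathrm{sech}^2\theta ,\qquad\theta_x\asymp1,
\end{equation}
which is bounded on compact time intervals. Its crest $\theta=0$ is a smooth curve
\[
x=-\frac{\lambda(p)-\lambda(q)}{p-q}\,y+o(|y|).
\]
If $u_*=0$, then at every time at which $\sup_x|u|\to0$ as $|y|\to\infty$, we have $\hat u=-\frac12(p-q)^2\mathrm{sech}^2\theta+o(1)$ as $|y|\to\infty$, uniformly in $x$.

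\emph{Proof.} Put $F=\psi_p\psi_q^*$. By \eqref{slope}, $F(x-a,y)/F(x,y)\le Ce^{-(p-q)a/2}$ for $a\ge0$. So \eqref{phi} defines a regular solution of \eqref{uphi} and \eqref{schw}. Since $\log F$ is Lipschitz, $\phi\asymp F$. Hence $2\theta_x=F/\phi\asymp1$, and $\theta_{xx}=\theta_x(F_x/F-2\theta_x)$ is bounded. Eq. \eqref{one} is \eqref{res} written in terms of $\theta$, and the position of the crest follows from \eqref{slope}.

For the last statement, take normalized translates of $\psi_p$ by points with $|y|\to\infty$. Any limit is a positive solution of $\psi_y=\psi_{xx}$ on $\mathbb R^2$, so it has the form $\int e^{kx+k^2y}d\mu(k)$ with $\mu\ge0$ \cite{widder}. It obeys \eqref{slope}, which forces $\mu$ to be concentrated at $p$. Thus $\psi_{px}/\psi_p\to p$, and likewise $\psi^*_{qx}/\psi_q^*\to-q$. Dominated convergence gives $\phi/F\to1/(p-q)$. So $\theta_x\to(p-q)/2$ and $\theta_{xx}\to0$. $\square$

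\noindent\textbf{Case 2.} The integral in \eqref{dini} diverges.

By \eqref{incr}, a potential of size $\alpha^2$ changes the mean velocity by at most about $\alpha$ per scale. We now build weak repulsive walls which achieve this change and always push $|\xi|$ in the same direction.

Put $\delta=1/10$, $\nu=\delta^2/16$ and $s_j=2^{20j}$. Fix a smooth $\eta\ge0$ with support in $(1,1+\nu)$ and integral $1$. Given $V\ge1$, define
\[
b_j=\min\Big\{\frac1j,\Big(\frac{\omega(100Vs_j)}{\max\eta}\Big)^{1/2}\Big\},\qquad
\alpha_1=b_1,\qquad \alpha_j=\max\Big\{b_j,\frac{\alpha_{j-1}}2\Big\}.
\]
The second entry of the minimum is nonincreasing in $j$ and has a divergent sum. Cauchy's condensation test then shows that $\sum b_j=\infty$.

Call $j$ \emph{active} if $\alpha_j=b_j$, and \emph{passive} otherwise. Over the run of passive indices following an active index $i$, the $\alpha_j$ add up to at most $\alpha_i$. So the sum of $\alpha_j$ over the active indices diverges. The numbers $K_j=\alpha_j^2s_j$ satisfy $K_{j+1}\ge2^{18}K_j$. We can therefore take an arbitrarily large active index $J$ such that
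\begin{equation}\label{Kj}
K_j\ge j\sqrt{s_{j+1}}\qquad(j\ge J).
\end{equation}
Let $J'$ be the first index at which the sum of $\delta\alpha_j$ over the active $j\in[J,J']$ reaches $V$. Put $a_{J'+1}=0$ and, for $j=J',\dots,J$,
\[
a_j=a_{j+1}+\delta\alpha_j\quad(j\text{ active}),\qquad a_j=a_{j+1}-\delta\alpha_j/2\quad(j\text{ passive}).
\]
Then $0<a_j\le V+1$ for active $j$, and $a_J\ge V/2$.

For active $j\in[J,J']$ choose an even smooth function $P_j$ with $0\le P_j\le1$ and $|P_j^{(l)}|\le C_l\alpha_j^{-l}$. We require $P_j=1$ for $|\xi|\le a_j+\delta\alpha_j$ and $P_j=0$ for $|\xi|\ge a_j+2\delta\alpha_j$. The function $\Phi_j(\xi)=P_j(\xi)-\delta P_j(\delta\xi)$ takes values in $[-\delta,1]$, and
\begin{equation}\label{Phi}
\Phi_j\ge1-\delta\ \text{ for }|\xi|\le a_j+\delta\alpha_j,\qquad
\Phi_j\le0\ \text{ for }|\xi|\ge a_j+2\delta\alpha_j .
\end{equation}
It is even with zero integral, so $\Phi_j=\Gamma_j''$ with $\Gamma_j$ compactly supported. The $j$th \emph{wall} is
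\[
\partial_x^2\gamma_j=\alpha_j^2\,\eta(|y|/s_j)\,\Phi_j(x/|y|),\qquad
\gamma_j=\alpha_j^2y^2\,\eta(|y|/s_j)\,\Gamma_j(x/|y|).
\]
Its support lies in $|X|\le100Vs_j$, so it is bounded in absolute value by $\omega(|X|)$. Different walls have disjoint supports.

We call $\gamma=\sum\gamma_j$ a \emph{block} and measure it by
\[
[\gamma]_k=\sum_{l=2}^{k+5}\|\nabla^l\gamma\|_{L^\infty}+\sum_{l=3}^{k+5}\|\nabla^l\gamma\|_{L^2}.
\]
For $l\ge2$ we have $|\nabla^l\gamma_j|\le C_{V,l}\,\alpha_j^2(\alpha_js_j)^{2-l}$, and $\alpha_js_j\ge1$ by \eqref{Kj}. The support has area at most $C_Vs_j^2$, so $\|\nabla^l\gamma_j\|_{L^2}\le C_{V,l}\,\alpha_j$ for $l\ge3$. Since $\alpha_j\le1/j$ for active $j$,
\begin{equation}\label{small}
[\gamma]_k\le C_{V,k}\,J^{-1/2}.
\end{equation}

We next show that such a block hardly moves under the KP flow. Let $\Lambda=\partial_x^3+3\partial_x^{-1}\partial_y^2$, which generates a unitary group on each $H^k(\mathbb R^2)$. By Bourgain's theorem \cite{bourgain}, the equation $u_t+\Lambda u=6uu_x$ with real data in $H^\infty=\bigcap_kH^k$ has a global solution in $C(\mathbb R;H^\infty)$. Suppose that $u_y=w_x$ at $t=0$, with $w(0)\in H^\infty$. Solving $w_t+\Lambda w=6uu_y$ by Duhamel's formula gives $w\in C(\mathbb R;H^\infty)$ with $w_x=u_y$. Then $(u,w)$ is a global background.

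Add $(\gamma_{xx},\gamma_{xy})$ to its initial value, and write the new solution as $(u+\beta+\rho,\,w+\gamma_{xy}+\zeta)$, where $\beta=\gamma_{xx}$. The functions $\rho$ and $\zeta$ vanish at $t=0$ and satisfy
\begin{align*}
\rho_t+\Lambda\rho&=6\big((u+\beta)\rho\big)_x+6\rho\rho_x+\big\{6(u\beta)_x+6\beta\beta_x-\beta_{xxx}-3\gamma_{xyy}\big\},\\
\zeta_t+\Lambda\zeta&=3\big((u+\beta+\rho)^2-u^2\big)_y-\gamma_{xxxxy}-3\gamma_{yyy}.
\end{align*}
Fix $k\ge3$ and $T$, and let $[\gamma]_k\le1$ and $|t|\le T$. The expression in braces has $H^k$ norm at most $C[\gamma]_k$. Since $\Lambda$ is skew, the usual energy estimate gives
\[
\Big|\frac{d}{dt}\|\rho\|_{H^k}\Big|\le C(1+\|\rho\|_{H^k})\|\rho\|_{H^k}+C[\gamma]_k .
\]
For small $[\gamma]_k$, Gronwall's inequality and then Duhamel's formula for $\zeta$ yield
\begin{equation}\label{pert}
\|\rho\|_{H^k}+\|\zeta\|_{H^{k-1}}\le C[\gamma]_k\qquad(|t|\le T),
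\end{equation}
where $C$ depends only on $u$, $k$ and $T$.

Starting from $u=0$, we add blocks $\gamma^{(1)},\gamma^{(2)},\dots$ one after another. Let $Q_m$ be the sum of the $K_j$ over all walls of the first $m-1$ blocks. For the $m$th block take $V=V_m=m(1+Q_m)$. Then take $J=J_m$ larger than $Q_m$ and than all indices used before. By \eqref{small} and \eqref{pert}, we can take it so large that \eqref{Kj} holds and
\[
[\gamma^{(m)}]_{m+3}+\|\rho^{(m)}\|_{H^{m+3}}+\|\zeta^{(m)}\|_{H^{m+2}}\le2^{-m}\qquad(|t|\le m).
\]
The series
\begin{equation}\label{limit}
u=\sum_m\big(\gamma^{(m)}_{xx}+\rho^{(m)}\big),\qquad w=\sum_m\big(\gamma^{(m)}_{xy}+\zeta^{(m)}\big)
\end{equation}
converge in $C([-T,T];C_b^k)$ for all $T$ and $k$, and their sum has the following properties.

\noindent\textbf{\emph{Theorem 3.}} Let $\omega$ be positive and nonincreasing, and suppose that \eqref{dini} fails. Then \eqref{limit} is a background defined for all $t\in\mathbb R$. It tends to zero as $|X|\to\infty$ at each time, and $|u(X,0)|\le\omega(|X|)$. At no time does \eqref{heat}, or the first equation of \eqref{adj}, have a positive solution on $\mathbb R^2$. Consequently, at no time does $u$ have a regular singular manifold or a nonsingular elementary Darboux transformation.

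\emph{Proof.} The first assertions follow from the construction. Fix $t$. Then $u(\cdot,t)=u(\cdot,0)+\rho$, where $\rho=\sum_m\rho^{(m)}(t)\in H^1$. This is all that we use about $\rho$. Since $u(\cdot,0)$ is even in $y$, it is enough to treat \eqref{heat}.

Suppose that $\psi>0$ solves \eqref{heat}, and let $\mathbb P$ be the measure \eqref{path} based at the origin. Consider the $m$th block, with $m$ large. We claim that for $J\le j\le J'$,
\begin{equation}\label{claim}
\mathbb P\big(|\xi(s_j)|<a_j\ \big|\ \xi(s_{j+1})=\xi'\big)\le Ce^{-cK_j}\qquad\text{whenever }|\xi'|\ge a_{j+1},
\end{equation}
with absolute constants $c$ and $C$.

Under this conditioning, the path on $[0,s_{j+1}]$ is a Brownian bridge weighted by $\exp(-\int u\,ds)$. For the unweighted bridge, time inversion gives
\[
\xi(s)=\xi'+\sqrt2\,W(1/s-1/s_{j+1}),
\]
where $W$ is a standard Brownian motion. The $j$th wall, if present, contributes to $\int u\,ds$ the number $K_j$ times an average of $\Phi_j(\xi(s))$ over $s_j\le s\le s_j^+=(1+\nu)s_j$. The other contributions come from the inner walls of this block, from the earlier blocks and from $\rho$. By \eqref{h1} and \eqref{Kj}, their total is at most
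\[
2^{-17}K_j+Q_m+\|\rho\|_{H^1}\sqrt{s_{j+1}}\le\mu K_j,\qquad\mu=2^{-16},
\]
in absolute value, once $m$ is large.

If $j$ is passive, the event in \eqref{claim} requires $|\xi(s_j)-\xi'|>\delta\alpha_j/2$. Its conditional probability is thus at most $2\exp(2\mu K_j-\delta^2K_j/16)$. Since $2\mu<\delta^2/16$, this proves \eqref{claim}.

Now let $j$ be active. The wall is even in $x$, so we may assume $\xi'\ge a_{j+1}$. For the unweighted bridge, the events
\[
E_1=\Big\{\sup_{s_j\le s\le s_j^+}|\xi(s)-\xi(s_j^+)|\le\frac{\delta\alpha_j}2\Big\},\qquad
E_2=\big\{\xi(s_j^+)-\xi'\ge4\delta\alpha_j\big\}
\]
are independent. The variance of $\xi(s_j)-\xi(s_j^+)$ is at most $2\nu/s_j$, so $E_1$ fails with probability at most $2e^{-K_j}$. The variance of $\xi(s_j^+)$ is at least $1/s_j$, so $E_2$ has probability at least $ce^{-16\delta^2K_j}$.

By \eqref{Phi}, the contribution of the wall is at most $0$ on $E_1\cap E_2$. It is at least $(1-\delta)K_j$ on $E_1\cap\{|\xi(s_j)|<a_j\}$, and it is always at least $-\delta K_j$. The probability in \eqref{claim} is therefore at most
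\[
e^{2\mu K_j}\,\frac{e^{-(1-\delta)K_j}+2e^{-K_j}e^{\delta K_j}}{(1-2e^{-K_j})\,c\,e^{-16\delta^2K_j}}\le Ce^{-K_j/2}.
\]
This proves the claim.

The condition $|\xi(s_{J'+1})|\ge a_{J'+1}=0$ always holds. Applying \eqref{claim} for $j=J',\dots,J$ and using $K_j\ge j$, we get
\[
\mathbb P\big(|\xi(s_J)|<V_m/2\big)\le C\sum_{j\ge J_m}e^{-cj}\longrightarrow0\qquad(m\to\infty).
\]
Between the scales $1$ and $s_J$ we apply Lemma 1 with $u_*=0$. There $D(s)\le Q_m+\|\rho\|_{H^1}\sqrt s$. Summing \eqref{incr} over the powers of $2$ gives
\[
\|\xi(1)-\xi(s_J)\|_{\mathbb P}\le C(1+Q_m)=CV_m/m,
\]
with $C$ independent of $m$. By Chebyshev's inequality, $\mathbb P(|\xi(1)|\ge V_m/4)\to1$. But $V_m\to\infty$, while $\xi(1)$ is a fixed finite random variable. This contradiction shows that no positive solution exists.

A regular $\phi$ would give a positive solution by \eqref{burgers}. A nonsingular elementary Darboux transformation needs a real solution without zeros, which is positive up to sign. So neither exists. $\square$

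The series \eqref{limit} also shows that Theorems 1 and 2 apply to solutions outside the $L^2$ theory. Let each block be a single wall with $\alpha_j=j^{-2}$ and $a_j=\delta\alpha_j$, for a sufficiently sparse set of indices $j$. The resulting global background has $|u(X,0)|\le C\log^{-4}(2+|X|)$, so it satisfies \eqref{sum}. Its initial value lies in no $L^p$ with $p<\infty$, because the $j$th wall has size $j^{-4}$ on an area of order $j^{-2}s_j^2$.

\section{Conclusion and discussion}

Theorems 2 and 3 show that \eqref{dini} is necessary and sufficient for the residual symmetry of \cite{lyr} to be globally regular on all backgrounds with $|u(x,y,0)|\le\omega(|y|)$. When it holds, a line soliton with arbitrary parameters can be added, and by Theorem 1 so can every totally nonnegative web. The same condition suffices for perturbations of cnoidal and finite-gap waves. When it fails, there is a counterexample with arbitrarily small initial value, decaying in all directions. By \eqref{burgers}, this solution is also not the Miura transform of any smooth function on the plane.

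These results have three limitations. They concern smooth backgrounds with bounded $w$, so they do not cover the rough data of \cite{pompili}. Sharpness is proved for the zero reference wave; on a cnoidal wave the walls would interact with the wave, and we have not carried out that construction. Finally, Theorem 3 does not exclude higher-order or binary transformations built from eigenfunctions that change sign. It would be interesting to know whether any of these can place a line soliton on the background \eqref{limit}.

\begin{thebibliography}{99}
\bibitem{matveev} V. B. Matveev, Lett. Math. Phys. \textbf{3}, 213 (1979); V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons} (Springer, Berlin, 1991).
\bibitem{wtc} J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. \textbf{24}, 522 (1983).
\bibitem{lou} S. Y. Lou, Residual symmetries and B\"acklund transformations, arXiv:1308.1140.
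\bibitem{lyr} X. Z. Liu, J. Yu and B. Ren, New interaction solutions of Kadomtsev-Petviashvili equation, arXiv:1311.6693.
\bibitem{ccl} X. P. Cheng, C. L. Chen and S. Y. Lou, Interactions among different types of nonlinear waves described by the Kadomtsev-Petviashvili equation, arXiv:1208.3259.
\bibitem{kw} Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, arXiv:1204.6446.
\bibitem{lizhang} X. Li and D. J. Zhang, J. Nonlinear Sci. \textbf{32}, 70 (2022).
\bibitem{nakayashiki} A. Nakayashiki, Vertex operators of the KP hierarchy and singular algebraic curves, arXiv:2309.08850.
\bibitem{kakei} S. Kakei, Solutions to the KP hierarchy with an elliptic background, arXiv:2310.11679.
\bibitem{kodama} Y. Kodama, The Riemann theta function near soliton limit, arXiv:2610.05716.
\bibitem{shifeng} C. Shi and B. F. Feng, Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354.
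\bibitem{bppp} M. Boiti, F. Pempinelli, A. K. Pogrebkov and B. Prinari, Towards an inverse scattering theory for non decaying potentials of the heat equation, arXiv:nlin/0101030; Building extended resolvent of heat operator via twisting transformations, arXiv:0901.3857.
\bibitem{pompili} L. Pompili, On the B\"acklund transform and the stability of the line soliton of the KP-II equation on $\mathbb R^2$, arXiv:2412.12530.
\bibitem{kks} K. Khanin, D. Khmelev and A. Sobolevskii, On the velocities of Lagrangian minimizers, Mosc. Math. J. \textbf{5}, 157 (2005); A blow-up phenomenon in the Hamilton-Jacobi equation in an unbounded domain, arXiv:math/0312395.
\bibitem{chen} X. Chen, Scattering for the KP-II equation, arXiv:2610.13753.
\bibitem{aronson} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa \textbf{22}, 607 (1968).
\bibitem{dn} B. A. Dubrovin and S. M. Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation, Math. USSR Izv. \textbf{32}, 269 (1989).
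\bibitem{widder} D. V. Widder, The role of the Appell transformation in the theory of heat conduction, Trans. Amer. Math. Soc. \textbf{109}, 121 (1963).
\bibitem{bourgain} J. Bourgain, On the Cauchy problem for the Kadomtsev-Petviashvili equation, Geom. Funct. Anal. \textbf{3}, 315 (1993).
\end{thebibliography}

\end{document}
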